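# A short proof that V(C₄) has ten crystalline covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moraschini, Raftery and Wannenburg proved that the variety generated by the De Morgan monoid $C_4$ has exactly ten covers whose nontrivial members all map onto $C_4$. In exactly six of them, $C_4$ is a retract of every nontrivial member. We give a short, uniform proof that needs no operation tables and no earlier classification theorem. The generator of such a cover contains an interval that is itself a De Morgan monoid, and this interval is either trivial or the generator of one of the four minimal varieties. The cover is determined by the interval and by whether the identity lies in it. All $5\times2$ possibilities occur.

## 1. Introduction

The lattice of varieties of De Morgan monoids has four atoms, generated by algebras $\mathbf 2$, $S_3$, $C_4$ and $D_4$ [7]. Following [8], a variety is *within* $\mathsf U$ if all its nontrivial members are *crystalline*, that is, map homomorphically onto $C_4$. It is *within* $\mathsf M$ if $C_4$ is a retract of all its nontrivial members. (In [8], $\mathsf U$ and $\mathsf M$ are also presented by equations. The appendix checks that the proof applies directly to that presentation too.) We abbreviate "subdirectly irreducible" to SI.

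The main theorem of Moraschini, Raftery and Wannenburg [8, Theorem 8.10 and Corollary 8.14] is the following.

**Theorem A.** *The variety $\mathbb V(C_4)$ has exactly ten covers within $\mathsf U$. They are generated by the ten finite algebras listed at the end of Section 4. Exactly six are within $\mathsf M$. The other four are generated by the four non-simple $0$-generated SI De Morgan monoids.*

They also describe the join-irreducible covers of all four atoms [8, Theorem 7.2]. Here $e$ is the identity and $f=\neg e$.

**Theorem B.**

1. *$\mathbb V(\mathbf 2)$ has no join-irreducible cover.*
2. *The only join-irreducible cover of $\mathbb V(S_3)$ is $\mathbb V(S_5)$.*
3. *Let $X$ be $C_4$ or $D_4$, and let $\mathsf K$ be a join-irreducible cover of $\mathbb V(X)$. Then $\mathsf K$ satisfies $x\le f^2$, and exactly one of the following holds:*
   - *$X=C_4$ and $\mathsf K$ is one of the ten varieties of Theorem A;*
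   - *$\mathsf K=\mathbb V(A)$ for a simple $1$-generated algebra $A$ having $X$ as a proper subalgebra.*

**The previous proof.** The only proof I know is that of [8]; see also [12] for this part of the subvariety lattice. It obtains four covers from Slaney's classification of $0$-generated algebras and his homomorphism theorem [9, 10]. For the other six it uses Slaney's skew reflections [11] and an adaptation of a theorem of Galatos [2]. It then verifies a twelve-element lattice diagram, computes two $6\times6$ operation tables, and completes them in four cases with four further lemmas. The verification that two of the resulting structures satisfy the axioms is omitted as mechanical.

**What is new.** The new observation is that a certain interval, with a new identity and a new involution, is a simple or trivial De Morgan monoid (Section 3, Step 2). This replaces both the table computations and Slaney's classification, which becomes a consequence. It yields the following structure theorem, which implies Theorems A and B.

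**Theorem C.** *In any SI De Morgan monoid, the greatest element strictly below $e$ generates one of fourteen algebras: $\mathbf 2$, $S_3$, $C_4$, $D_4$, or one of the ten algebras of Section 4.*

We use only three textbook results:

- *Birkhoff's theorem* [1]: every algebra is a subdirect product of SI quotients.
- *Jónsson's lemma* [4]: if $A$ is a finite algebra with a lattice reduct, then every SI member of $\mathbb V(A)$ is a quotient of a subalgebra of $A$.
- *The filter correspondence* [3, §3.6]: in a De Morgan monoid, $F\mapsto\{(x,y): x\to y,\ y\to x\in F\}$ is an order isomorphism from the lattice filters containing $e$ onto the congruences.

## 2. Preliminaries

A *De Morgan monoid* is a commutative monoid with a distributive lattice order and an order-reversing involution $\neg$, satisfying $x\le x^2$ and
$$xy\le f\iff x\le\neg y. \tag{1}$$
This is equivalent to the usual axiom $xy\le z\iff y\cdot\neg z\le\neg x$, since under (1) both sides say $xy\cdot\neg z\le f$.

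Put $x\to y=\neg(x\cdot\neg y)$. Then $xz\le y$ iff $z\le x\to y$. Hence multiplication is monotone and distributes over joins, and a least element is a zero. Also $x\wedge y\le(x\wedge y)^2\le xy$. It follows that $xy=x\wedge y$ for $x,y\le e$. It also follows that $x\wedge\neg x\le f$, that is, $e\le x\vee\neg x$.

By the filter correspondence, an algebra is SI iff it has a greatest element strictly below $e$. **We always call this element $c$.** The least nontrivial congruence $\mu$ corresponds to the filter $\{x:x\ge c\}$, so the $\mu$-class of $e$ is the interval $[c,\,c\to e]$. The algebra is simple iff $c$ is its least element.

In an SI algebra $e$ is join-irreducible, and so join-prime by distributivity. Since $e\le x\vee\neg x$, every SI algebra satisfies
$$e\le x\quad\text{or}\quad x\le f. \tag{2}$$
In particular, $c\le f$.

The four *basic algebras* have universe $\{0,e,f,1\}$, with bounds $0,1$ and with $1\cdot x=1$ for $x\ne0$:

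- $\mathbf 2$ has $0=f<e=1$;
- $S_3$ has $0<e=f<1$;
- $C_4$ has $0<e<f<1$ and $f^2=1$;
- $D_4$ has $e,f$ incomparable and $f^2=1$.

Each is simple and has no nontrivial proper subalgebra. By Jónsson's lemma, each is the only SI member of the variety it generates. The next lemma is elementary and essentially known [7, 9].

**Lemma 1.**

(a) *In a simple De Morgan monoid, $\{c,e,f,\neg c\}$ is a subalgebra isomorphic to a basic algebra.*

(b) *If $e\le f$ in $A$, then there is a homomorphism $C_4\to A$.*

*Proof.* (a) The bounds are $c$ and $\neg c$, while $e$ is an atom and $f$ a coatom. So the set is closed under $\wedge,\vee,\neg$. The element $c$ is a zero, and $(\neg c)^2=\neg c$. For $x\in\{f,\neg c\}$ we have $fx\ge f$, so by (1), $fx=f$ if $x\le e$ and $fx=\neg c$ otherwise. Thus the set is a subalgebra, determined by whether $f$ is below, equal to, above or incomparable with $e$.

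(b) Let $z=\neg(f^2)=f\to e$. Then $z\le e\le f\le f^2$, $z^2=z$, and
$$f^3z=f(fz)^2\le f.$$
By (1), $f^3\le f^2$ and $fz\le z$. Both are equalities because $e\le f$. So $z,e,f,f^2$ multiply as $0,e,f,1$ do in $C_4$. ∎

Call an SI algebra a *core* if it is generated by $c$. In any SI algebra $A$, the subalgebra generated by $c$ is a core, which we call *the core of $A$*. By Lemma 1(a), the simple cores are the basic algebras. So Theorem C says that there are exactly ten non-simple cores.

## 3. There are at most ten non-simple cores

Let $A$ be a non-simple core. The quotient $A/\mu$ is nontrivial and generated by $e$. It satisfies $e\le f$, because $c\le f$. So $A/\mu\cong C_4$ by Lemma 1(b). Let $h\colon A\to C_4$ be the quotient map, and put
$$t=c\to e,\qquad B=h^{-1}(e)=[c,t].$$
The set $B$ is closed under $\cdot,\to,\wedge,\vee$, and its only elements $\le e$ are $c$ and $e$. Moreover, $c$ is a zero of $B$: for $x\in B$ we have $c\le cx=c(cx)\le c$, since $cx\le e$.

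### Step 1. Reduction to $B$

This decomposition is due to Slaney [10, 11]. Suppose $h(w)=1$. For every $x$ we have $h(x\to w)=1\not\le f$, so $x\to w\not\le f$. By (2), $e\le x\to w$, that is, $x\le w$. Hence $h^{-1}(1)$ consists only of a greatest element $1$, and
$$A=\{0\}\sqcup B\sqcup\neg B\sqcup\{1\},\qquad\text{where }0=\neg1.$$

For $x\in B$ define
$${\sim}x=t\wedge\neg x.$$
This lies in $B$, since its image under $h$ is $e\wedge f=e$. For $x,y\in B$ and $s\in A$, the definitions and the homomorphism $h$ give
$$x\le\neg y\iff x\le{\sim}y,\qquad \neg x\le\neg y\iff y\le x,\qquad \neg x\not\le y, \tag{3}$$
$$x\cdot\neg y=\neg(x\to y),\qquad \neg x\cdot\neg y=1,\qquad 0s=0,\qquad 1s=1\ \ (s\ne0). \tag{4}$$
Here $x\to y$ is the largest $z\in B$ with $xz\le y$. So the ordered monoid $B$ and the map $\sim$ determine $A$.

### Step 2. A simple algebra inside $B$

Put
$$m={\sim}t,\qquad u=e\vee m,\qquad a={\sim}e=t\wedge f.$$
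The map $\sim$ reverses order and takes $B$ into $[m,t]$. For $x,y\in B$, distributivity and (1) give
$${\sim}{\sim}x=x\vee m,\qquad\qquad xy\le a\iff x\le{\sim}y. \tag{5}$$
Indeed, ${\sim}{\sim}x=t\wedge(\neg t\vee x)=m\vee x$, and both $xy$ and $x$ lie below $t$. Thus $\sim$ is an involution of $[m,t]$, and ${\sim}x={\sim}(x\vee m)$ for all $x\in B$. In particular, ${\sim}u=a$.

**Claim.** *The interval $[m,t]$, with identity $u$ and involution $\sim$, is a simple or trivial De Morgan monoid.*

We have $t^2\le t$, so $(mt)t\le mt\le a$ by (5). By (5) again, $mt\le m$. For $x\in[m,t]$ it follows that
$$m\le m^2\le mx\le mt\le m.$$
So $mx=m$. Hence $[m,t]$ is closed under multiplication, and $ux=x\vee mx=x$. Axiom (1) is the second half of (5).

If $m\le x\le u$, then $x=x\wedge(e\vee m)=(x\wedge e)\vee m$. Since $x\wedge e\in\{c,e\}$, we get $x\in\{m,u\}$. So the algebra is simple if $m<u$. If $m=u$, its identity is a zero and it is trivial. This proves the claim.

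By Lemma 1(a),
$$X=\{m,u,a,t\}$$
is a subalgebra of $[m,t]$, and it is trivial or basic.

### Step 3. $B=X\cup\{c,e\}$

Let $B_0=X\cup\{c,e\}$. It is closed under multiplication and under $\sim$. It is a sublattice, because $e\wedge x\in\{c,e\}$ and $e\vee x=u\vee x$ for $x\in X$. We show that $z=x\to y$ lies in $B_0$ whenever $x,y\in B_0$.

- If $x=c$ then $z=t$, and if $x=e$ then $z=y$.
- If $m\le y$, then $y={\sim}{\sim}y$, and (5) gives $z={\sim}(x\cdot{\sim}y)\in B_0$.
- Otherwise $m\le x$ and $m\not\le y$. Since $m(tz)=mz\le y$, we have $e\not\le tz$. By (2), $tz\le f$, so $z\le t\wedge\neg t=m$. Hence $z\le z^2\le mz\le y$. As $y\in\{c,e\}$, also $z\in\{c,e\}$.

By (4) and the identity $x\wedge\neg y=x\wedge{\sim}y$ for $x,y\in B$, the set $\{0,1\}\cup B_0\cup\neg B_0$ is a subalgebra of $A$. It contains $c$, so it is all of $A$. Thus $B=B_0$.

### Step 4. The count

The *type* of $A$ consists of the isomorphism class of $X$, together with whether $e\in X$. There are ten possible types. Since $e\in X$ iff $m\le e$ iff $u=e$, the type determines the ordered monoid $B$ as follows.

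- **(I) $e\in X$.** If $X$ is nontrivial, then $m<u=e$, so $m=c$ and $B=X$. If $X$ is trivial, then $X=\{e\}$ and $B=\{c,e\}$ is the ordered monoid of $\mathbf 2$.
- **(II) $e\notin X$.** Then $B$ is $X$ with a new identity $e$ and a new zero $c$ adjoined. The element $c$ is least, no element of $X$ is below $e$, and for $x\in X$ we have $e\le x$ iff $u\le x$.

The type also determines $\sim$, because ${\sim}x={\sim}(x\vee m)$ is computed in $X$. By Step 1, the type determines $A$ up to isomorphism.

*Credit.* The choice of $c$ as generator comes from [8], where the elements $t,m,u,a$ also appear. The last case of Step 3 shortens the calculation in [8, Lemma 8.8].

## 4. All ten types occur

We now read the description above as a definition. The construction is an instance of Slaney's skew reflection [11], which extends a construction of Meyer [6]. We verify it directly.

Let $X$ be trivial or basic, with bounds $m,t$, identity $u$ and involution $\sim$. Put $a={\sim}u$, and define $B$, $c$, $e$ by (I) or (II).

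**$B$ is a distributive residuated lattice satisfying $x\le x^2$.** This is clear in case (I). In case (II), $B$ is a commutative monoid satisfying $x\le x^2$. As an ordered set it is a chain if $X$ is trivial. Otherwise it is the sublattice
$$(X\times\{+\})\cup\{(m,-),(u,-)\}$$
of $X\times\{-,+\}$, where $-<+$. Multiplication by $c$ or $e$ preserves joins. So does multiplication by $x\in X$, which fixes $c$ and agrees elsewhere with $y\mapsto x(y\vee m)$. Since $B$ is finite and $c$ is a zero, $x\to y=\max\{z:xz\le y\}$ exists.

In both cases, $x\mapsto x\vee m$ fixes $X$ and sends $c,e$ to $m,u$. It is a lattice and monoid homomorphism $B\to X$. Extend $\sim$ to $B$ by ${\sim}x={\sim}(x\vee m)$. Then $\sim$ interchanges meets and joins, and (5) holds in $B$ because it holds in $X$.

Let $\neg B$ be a disjoint copy of $B$, and let
$$G=\{0\}\sqcup B\sqcup\neg B\sqcup\{1\},$$
with the evident involution $\neg$. Extend the order of $B$ by (3), with bounds $0,1$. Extend its multiplication commutatively by (4).

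**$G$ is a distributive lattice.** We use a twist product, as in Kalman [5]. Map $B\cup\neg B$ into $B\times B^{\mathrm{op}}\times\{-,+\}$ by
$$x\mapsto(x,{\sim}x,-),\qquad \neg y\mapsto({\sim}y,y,+).$$
By (5), $x\le{\sim}y$ iff $y\le{\sim}x$, so the order induced by this injection is exactly (3). The images of $B$ and $\neg B$ are sublattices. The meet of the two displayed triples is $(x\wedge{\sim}y,\ {\sim}x\vee y,\ -)$. This is the image of $x\wedge{\sim}y$, because
$${\sim}(x\wedge{\sim}y)={\sim}x\vee y\vee m={\sim}x\vee y.$$
Symmetrically, their join is the image of $\neg(y\wedge{\sim}x)$. So $B\cup\neg B$ is a distributive lattice, and hence so is $G$. The involution $\neg$ reverses its order.

**Multiplication is associative.** A product of three factors is $0$ if some factor is $0$. Otherwise it is $1$, in any bracketing, if some factor is $1$ or two factors lie in $\neg B$. Apart from products within $B$, there remains only
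$$x(y\cdot\neg z)=\neg(x\to(y\to z))=\neg(xy\to z)=(xy)\cdot\neg z\qquad(x,y,z\in B).$$
The element $e$ is an identity, since $e\to y=y$.

**The remaining axioms hold.** We have $s\le s^2$, because every element outside $B\cup\{0\}$ has square $1$. Both sides of (1) are symmetric in the two factors. Both hold if a factor is $0$. Otherwise, both fail if a factor is $1$ or both factors lie in $\neg B$. For two factors in $B$, (1) follows from (3) and (5). Finally, for $x,y\in B$,
$$x\cdot\neg y\le\neg e\iff e\le x\to y\iff x\le y.$$

So $G$ is a De Morgan monoid. The lower bounds of $e$ are $0<c<e$, so $G$ is SI and not simple. In $G$ we have
$$c\to e=t,\qquad t\wedge\neg t=m,\qquad e\vee m=u,\qquad t\wedge f=a.$$
Hence $c$ generates $G$, and $G$ has the prescribed type. **This proves Theorem C.** ∎

In $G$ we have $e\le f$ iff $e\le a$ iff $u\le a$. This holds exactly when $X$ is trivial, $S_3$ or $C_4$. The table lists the sizes of the ten algebras, and the names used in [8] for the first six.

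| $X$ | $e\in X$ | $e\notin X$ | $e\le f$ |
|---|---|---|---|
| trivial | 6: $\mathrm R(\mathbf 2^+)$ | 8: $\mathrm R(S_3^+)$ | yes |
| $S_3$ | 8: $\mathrm S^{\le}(S_3^+)$ | 12: $\mathrm S^{\le}(T_5)$ | yes |
| $C_4$ | 10: $\mathrm S^{\le}(C_4^+)$ | 14: $\mathrm S^{\le}(T_6)$ | yes |
| $\mathbf 2$ | 6 | 10 | no |
| $D_4$ | 10 | 14 | no |

To compare with the diagrams of [8], note that our $c,t,m$ are written $\bot,\top,\top'\wedge\top$ there.

## 5. Proof of Theorem A

**Lemma 2.** *If $A$ is SI and not simple, but its core is simple, then $S_3\in\mathbb V(A)$.*

*Proof.* The congruence $\mu$ identifies $c$ with $e$, so it collapses the core. Thus $e=f$ in the nontrivial algebra $A/\mu$. Take an SI quotient of $A/\mu$. Its core is $S_3$, the only core with $e=f$. ∎

**The ten varieties are distinct covers.** Let $G$ be a non-simple core, with its homomorphism $h\colon G\to C_4$. Since $e$ has just three lower bounds, $G$ has just three congruences. Its nontrivial quotients are therefore $G$ and $C_4$. A proper subalgebra omits $c$ and contains $0=\neg(f^2)$. So it is simple, and $h$ maps it isomorphically onto $C_4$.

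By Jónsson's lemma, the SI members of $\mathbb V(G)$ are $G$ and $C_4$, up to isomorphism. Hence $\mathbb V(G)$ is a join-irreducible cover of $\mathbb V(C_4)$, and it determines $G$. It is within $\mathsf U$, because every nontrivial member has an SI quotient.

**There are no others.** Let $\mathsf K$ be a cover of $\mathbb V(C_4)$ within $\mathsf U$. Its only simple member is $C_4$. So $S_3\notin\mathsf K$, and $\mathsf K$ has a non-simple SI member. By Lemma 2, the core $G$ of that member is not simple. Then $\mathbb V(C_4)\subsetneq\mathbb V(G)\subseteq\mathsf K$, so $\mathsf K=\mathbb V(G)$.

**Six are within $\mathsf M$.** Suppose $e\le f$ in $G$. By Lemma 1(b), every nontrivial $A\in\mathbb V(G)$ admits homomorphisms $C_4\to A\to C_4$. Their composite is the identity, because $e$ generates $C_4$. So these six varieties are within $\mathsf M$, and their generators have $C_4$ as a proper subalgebra.

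If $e\not\le f$, then $C_4$ does not embed in $G$. So $\mathbb V(G)$ is not within $\mathsf M$. Also $G$ has no proper subalgebra, that is, it is $0$-generated. Every $0$-generated SI algebra is its own core, so these four are the only non-simple ones. They are therefore Slaney's algebras $C_5,\dots,C_8$ [10]. ∎

## 6. Proof of Theorem B

Let $X$ be basic, and let $\mathsf K$ be a join-irreducible cover of $\mathbb V(X)$. Every $A\in\mathsf K\setminus\mathbb V(X)$ generates $\mathsf K$, because $\mathsf K=\mathbb V(X)\vee\mathbb V(A)$. In particular, $X$ is the only basic algebra in $\mathsf K$.

If $\mathsf K$ contains a non-simple core $G$, then $X=C_4$ and $\mathsf K=\mathbb V(G)$. This variety satisfies $x\le f^2$, and its only simple member is $C_4$. So exactly the first alternative of part 3 holds.

Otherwise, choose an SI algebra $A\in\mathsf K\setminus\mathbb V(X)$. Then $\mathsf K=\mathbb V(A)$, and the core of $A$ is a proper subalgebra isomorphic to $X$. We identify it with $X$.

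**Case $X\ne S_3$.** By Lemma 2, $A$ is simple, so its bounds lie in $X$. If $X=\mathbf 2$, then $A=[c,e]=X$, a contradiction. This proves part 1.

If $X$ is $C_4$ or $D_4$, then $f^2$ is the greatest element of $A$, so $\mathsf K$ satisfies $x\le f^2$. Any element of $A\setminus X$ generates a subalgebra properly containing the $0$-generated algebra $X$. This subalgebra contains $c$, so it is simple, and it generates $\mathsf K$. This proves part 3.

**Case $X=S_3$.** Recall that $S_5$ is the chain $\{-2,\dots,2\}$ with $\neg x=-x$. A product is the factor of larger absolute value, or the smaller factor in a tie. The nontrivial proper subalgebras and quotients of $S_5$ are copies of $S_3$. So $\mathbb V(S_5)$ is a join-irreducible cover of $\mathbb V(S_3)$, by Jónsson's lemma.

In $A$ we have $e=f$, so by (2) every element is comparable with $e$. As $A\ne\{c,e,\neg c\}$, there is some $b<c$. For $x\le y\le e$ we have $xy=x$ and
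$$x\le x\cdot\neg y=x(y\cdot\neg y)\le xf=x.$$
Thus $x\cdot\neg y=x$. By contraposition $\neg x\cdot\neg y\le\neg x$, and equality holds because $e\le\neg y$. If moreover $x<y$, then $e\le y\cdot\neg x$ by (1) and (2), so
$$\neg x\le y(\neg x)^2=y\cdot\neg x\le\neg x.$$
Hence $b<c<e<\neg c<\neg b$ is a subalgebra isomorphic to $S_5$, and $\mathsf K=\mathbb V(S_5)$. This proves part 2. ∎

## Appendix. The equational presentations

Nothing above depends on this appendix. Write $1=f^2$, $0=\neg1$ and $q(x)=1\to(\neg x)^2$. In [8], $\mathsf U$ is axiomatized by
$$x^2\vee(\neg x)^2=1,\qquad 1\to(x\vee y)\le(1\to x)\vee(1\to y),$$
$$1\cdot xy\,q(x)q(y)\le q(xy)\wedge q(x\vee y)\wedge q(x\to y)\wedge\bigl(1\cdot(x\to y)\bigr),$$
and $\mathsf M$ by
$$x\le1,\qquad e\le f,\qquad \bigl((f\to x)\vee(x\to e)\bigr)\to0=0.$$
We check that Theorem A holds with these definitions.

*The ten algebras satisfy all these laws, except possibly $e\le f$.* The two equations hold in $C_4$ and lift along $h$, since $h^{-1}(0)$ and $h^{-1}(1)$ are singletons. The element $1$ is greatest and join-irreducible, and $1\to z=0$ for $z\ne1$. This gives the second law of $\mathsf U$. In the third law, the left side is $0$ unless $x,y\in B$, and then the right side is $1$.

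By the argument of Section 5, it remains to show that a simple algebra $A$ satisfying either list is $C_4$. In both cases $0,1$ are its bounds, $e$ is an atom and $f$ is a coatom.

*For $\mathsf U$.* As $e$ is join-prime, the second law makes $1$ join-irreducible. So $0$ is meet-irreducible, every nonzero element is $\ge e$, and the core is $C_4$. Suppose $x\notin C_4$. By the first law we may assume $(\neg x)^2=1$. The third law with $y=e$ gives $x\to e\ne0$. So $e\le x\to e$, that is, $x\le e$, a contradiction.

*For $\mathsf M$.* The first two laws make the core $C_4$. The last implies that $fx$ and $f\cdot\neg x$ are never both $1$. If $y>e$, then $fy>f$ by (1), so $fy=1$. Hence nothing lies strictly between $e$ and $f$. Suppose $x\notin C_4$. By (2) we may assume $x>e$. Then $fx=1$ and $x\wedge f=e$, so $f=\neg x\vee e$. As $\neg x\not\le e$, we have $f\cdot\neg x\not\le f$, so $e\le f\cdot\neg x$ by (2). Also $\neg x\le f\cdot\neg x$. Hence $f<f\cdot\neg x$, so $f\cdot\neg x=1$, a contradiction.
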